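\documentclass[10pt,aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\pa{\partial}
\def\ep{\epsilon}
\def\cD{{\cal D}}
\def\cP{{\cal P}}
\def\cR{{\cal R}}
\def\cB{{\cal B}}
\def\cZ{{\cal Z}}

\begin{document}

\title{Tensor and Scalar Mode Backreaction During Inflation at One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the backreaction of quantum fluctuations on the gauge invariant effective
expansion rate of a spatially flat universe driven by a single scalar field. The calculation
is complete at one loop: it includes tensor and scalar modes of all wavelengths, holds for
any potential and uses no slow-roll expansion. For observers comoving with the inflaton the
result is a closed formula in terms of the linear mode functions. We show that two explicit
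counterterms, one in the action and one in the volume element, make it finite, and we obtain
its exact dependence on the renormalization scale. The tensor part is not enhanced by the
inverse slow-roll parameter $1/\ep$, contrary to what has been reported for both slow-roll
and ultra-slow-roll inflation. We bound it for an arbitrary expansion history and locate the
error in the earlier calculations. The term of order $1/\ep$ comes from scalar modes and is
positive. For a free massive inflaton the relative correction to $H^2$ is
$+(9/8\pi^2)H^4/(m^2M_{Pl}^2)$ rather than $-(39/32\pi^2)H^4/(m^2M_{Pl}^2)$. We also treat
free-falling observers, and we extend the one-loop local Hubble rate to arbitrary backgrounds.
\end{abstract}

\maketitle

\section{Introduction}

Whether the fluctuations created during inflation change the expansion that creates them is an
old question. A secular slowing was proposed for gravitons~\cite{TW} and for scalar
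modes~\cite{MAB}, and the debate that followed showed that an answer requires a physical
clock~\cite{Unruh,clock}. Gasperini, Marozzi and Veneziano~\cite{GMV}, building on
Buchert's averaged equations~\cite{Buchert}, defined a gauge invariant expansion rate $H_{eff}$
for each choice of clock. Long wavelength scalar modes were found not to affect it for comoving
or free-falling observers~\cite{scalarLW}.

Marozzi and Vacca~\cite{MV} then studied long wavelength tensor modes. For
$V=m^2\phi^2/2$, at leading order in slow roll, they obtained
\be
H_{eff}^2=H^2\left[1+c\,\frac{H^4}{\pi^2m^2M_{Pl}^2}\right],\qquad
c=-\frac{39}{32}\ \ \mbox{(comoving)},\qquad c=\frac{39}{160}\ \ \mbox{(free-falling)} .
\label{old}
\ee
This exceeds the natural size $H^2/M_{Pl}^2$ by a factor $1/\ep$. Ciaiolo and
Marozzi~\cite{CM} have recently carried the calculation over to ultra-slow-roll inflation, and
inferred a strong suppression of primordial black hole production.

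One-loop calculations that keep all wavelengths have concentrated on other quantities. A gauge
invariant local Hubble rate has been renormalized in de Sitter space~\cite{MTW}, for constant
$\ep$ by Fr\"ob~\cite{Frob}, and to first order in the slow-roll parameters by
Lima~\cite{Lima}. Corrected background equations in a fixed gauge are studied in
Refs.~\cite{AET,Cintia,BFIP}. The last of these goes beyond slow roll, with an adiabatic
subtraction in place of counterterms. The mean volume of the surfaces of constant inflaton,
which determines $H_{eff}$, is known within stochastic inflation~\cite{stoch,volume}, and its
renormalization within that approximation is discussed in Refs.~\cite{CIM}.

In this paper we compute $H_{eff}$ at one loop with neither the long wavelength nor the
slow-roll approximation. The main results are the closed formula~\eqref{main} and its
renormalization by the counterterms~\eqref{Lct} and~\eqref{Z}, valid for any potential. To our
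knowledge neither was known. They show that the tensor enhancement in Eq.~\eqref{old} is
absent, and they give the correction that takes its place.

\section{Gauge Invariant Averages}
\label{sec:avg}

We use dimensional regularization with $d$ space dimensions, and set the reduced Planck mass
$M_{Pl}$ to one except in some final formulas. The action is
\be
S=\int{\rm d}^{d+1}x\sqrt{-g}\left[\frac R2-\frac12\pa_\mu\Phi\,\pa^\mu\Phi-V(\Phi)\right].
\ee
The background is any smooth, expanding, spatially flat solution with $\dot\phi\neq0$. With
$\ep=-\dot H/H^2$ and $\eta=\dot\ep/(H\ep)$, neither of which needs to be small,
\be
\dot\phi^2=(d-1)\,\ep H^2,\qquad V=\tfrac12(d-1)(d-\ep)H^2 .
\ee
We write $\cD f=a^{-d}\pa_t(a^df)$.

A clock is a scalar $A$ that equals $t$ on the background. Let $\gamma_{ij}$ be the metric on
the surface $A=t$, and $\la\cdots\ra_0$ the quantum expectation value. Following
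Ref.~\cite{GMV},
\be
\la S\ra=\frac{\la\sqrt\gamma\,S\ra_0}{\la\sqrt\gamma\ra_0},\qquad
a_{eff}^{\,d}=\la\sqrt\gamma\ra_0,\qquad H_{eff}=\pa_t\ln a_{eff}=H+\delta H .
\label{defs}
\ee
For $d=3$ the effective equation of state is $w_{eff}=-1-\frac23\dot H_{eff}/H_{eff}^2$. The two
averages agree on quantities that are quadratic in the fluctuations.

The state is homogeneous and isotropic. Its modes are of positive frequency at large $k$ to all
adiabatic orders, as in the Bunch--Davies state, and the moments defined below are assumed to
converge at small $k$. At one loop the field equations are expanded to second order, and
quadratic terms are replaced by symmetrized expectation values in the linear theory. A different
ordering of equal-time factors adds only scaleless momentum integrals, which vanish.

We first take the inflaton as the clock, and choose coordinates in which $\Phi=\phi(t)$ exactly.
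Let $N$ be the lapse, and let $n^\mu$, $\Theta$, $\sigma_{ij}$ and $\cR$ be the unit normal,
expansion, shear and intrinsic curvature of the slices. The Hamiltonian constraint and the
Raychaudhuri equation give
\be
\frac{d-1}{d}\,\Theta^2=\frac{\dot\phi^2}{N^2}+2V+\sigma_{ij}\sigma^{ij}-\cR,\qquad
n^\mu\pa_\mu\Theta+\Theta^2=\frac{2d}{d-1}V-\cR+\frac{\Delta_\gamma N}{N}.
\ee
Spatial divergences have zero average in a homogeneous state. Hence the shift drops out of the
time derivative of an average,
\be
\pa_t\la S\ra=\la Nn^\mu\pa_\mu S\ra+\la N\Theta S\ra-\la N\Theta\ra\la S\ra ,
\label{comm}
\ee
and we have three equations of Buchert type~\cite{Buchert,GMV}:
\begin{align}
d\,H_{eff}&=\la N\Theta\ra,\label{ex1}\\
\frac{d-1}{d}\la\Theta^2\ra&=\dot\phi^2\la N^{-2}\ra+2V+\la\sigma_{ij}\sigma^{ij}-\cR\ra,
\label{ex2}\\
\pa_t\la\Theta\ra+d\,H_{eff}\la\Theta\ra&=\frac{2d}{d-1}V\la N\ra-\la N\cR\ra .\label{ex3}
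\end{align}
At second order they close on the three unknowns
\be
\delta H,\qquad \theta=\la\Theta\ra-d\,H,\qquad \nu=\la N\ra-1 .
\ee
We therefore never solve for an inhomogeneous second order perturbation, and never invert a
Laplacian at zero momentum.

Write $\gamma_{ij}=a^2e^{2\zeta}(e^h)_{ij}$, with $h_{ij}$ transverse and traceless, and
$N^i=a^{-2}\pa_i\psi$ at first order. The linear constraints and equations of motion
are~\cite{Maldacena}
\be
\delta N=\frac{\dot\zeta}{H},\qquad
-\delta\Theta=\frac{\nabla^2\psi}{a^2}=\Sigma\equiv\ep\dot\zeta-\frac{\nabla^2\zeta}{a^2H},\qquad
\cD(\ep\dot\zeta)=\ep\frac{\nabla^2\zeta}{a^2},\qquad
\cD\dot h_{ij}=\frac{\nabla^2h_{ij}}{a^2}.
\label{lin}
\ee
The moments that we need are
\be
K=\la\dot\zeta^2\ra,\quad G=\frac{\la(\nabla\zeta)^2\ra}{a^2},\quad D=\la\zeta\dot\zeta\ra,\quad
K_t=\frac{\la\dot h_{ij}\dot h_{ij}\ra}{8},\quad
G_t=\frac{\la\pa_kh_{ij}\pa_kh_{ij}\ra}{8a^2},
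\ee
together with $C=a^{-2}\la\nabla\zeta\cdot\nabla\dot\zeta\ra=\frac12\dot G+HG$. The equation for
$\zeta$ implies $\ep(K-G)=\cD(\ep D)$. We define the energy densities and pressures
\be
\rho_s=\frac{d-1}{2}\,\ep\,(K+G),\quad p_s=\frac{d-1}{2}\,\ep\Big(K-\frac{d-2}{d}G\Big),\quad
\rho_t=K_t+G_t,\quad p_t=K_t-\frac{d-2}{d}G_t ,
\ee
and set $\rho=\rho_s+\rho_t$, $p=p_s+p_t$.

The first variation of $\sqrt\gamma\,\cR$ around flat space is a divergence, so $\la\cR\ra$ depends
only on first order fields. Using $\delta\cR=-2(d-1)\nabla^2\zeta/a^2$ and integrating by parts,
\begin{gather}
\la\cR\ra=(d-1)(d-2)G-2G_t,\qquad \la\delta N\,\delta\cR\ra=2(d-1)\frac CH,\qquad
\la\delta N\,\Sigma\ra=\frac{\ep K}{H}+\frac{C}{H^2},\nonumber\\
\la\sigma_{ij}\sigma^{ij}\ra=\frac{d-1}{d}\la\Sigma^2\ra+2K_t,\qquad
\la N^{-2}\ra=1-2\nu+\frac{3K}{H^2}.
\end{gather}
In Eq.~\eqref{ex2} the variance $\la\Sigma^2\ra$ of the expansion cancels against the scalar shear.
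Equations~\eqref{ex1}--\eqref{ex3} become
\begin{align}
d\,\delta H&=\theta+d\,H\nu-\frac{\ep K}{H}-\frac{C}{H^2},\label{s1}\\
H\theta+\ep H^2\nu&=\frac32\ep K-\frac{d-2}{2}G+\frac{\rho_t}{d-1},\label{s2}\\
\cD\theta+d^2H\,\delta H&=d(d-\ep)H^2\nu-(d-1)(d-2)G-2(d-1)\frac CH+\frac{d}{d-1}(\rho_t-p_t).
\label{s3}
\end{align}
Eliminating $\delta H$ and then $\nu$ from Eq.~\eqref{s3} gives
\be
\cD\theta=-\frac d2\,\ep K-(d-2)\left(\frac CH+\frac{d-2}{2}G\right)-\frac{d}{d-1}\,p_t .
\ee
Since $\cD(G/H)=2C/H+(d-2+\ep)G$, the solution is
\be
\theta=-\frac{d-2}{2}\frac GH-\frac{d}{d-1}J,\qquad
J(t)=\frac{1}{a^d}\left[J_0+\int_{t_i}^t{\rm d}t'\,a^d\,p\right].
\label{theta}
\ee
The constant $J_0$ is the freedom to change the initial velocity of the inflaton at second order.
It belongs to the choice of state, and its effect decays on an attractor. Equation~\eqref{s2} now
gives
\be
\nu=\frac{d\,J+\rho_t/H}{(d-1)\ep H}+\frac{3K}{2H^2}.
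\label{nu}
\ee
Finally we insert these in Eq.~\eqref{s1} and use $C/H^2=\pa_t(G/2H^2)+(1-\ep)G/H$. The result is
\be
\boxed{\ \delta H=\frac{1}{(d-1)\ep}\left[\frac\rho H+(d-\ep)J\right]
+\frac{d-\ep}{d\,H}\,(K-G)-\pa_t\left(\frac{G}{2d\,H^2}\right).\ }
\label{main}
\ee
This is the full one-loop correction for comoving observers. The variances $\la\zeta^2\ra$ and
$\la h_{ij}h_{ij}\ra$, which grow in the infrared, do not appear. A mode that is frozen outside the
Hubble radius is weighted by $k^2/a^2$, as expected of a mode that is locally a change of
coordinates~\cite{Unruh,Weinberg}.

\section{Renormalization}
\label{sec:ren}

The moments in Eq.~\eqref{main} have simple poles at $d=3$. We write $X=\ell\hat X+\mbox{finite}$,
with
\be
\ell=\frac{\mu^{d-3}}{32\pi^2(3-d)} ,
\ee
and compute the residues $\hat X$ at $d=3$. The variable $v=z\zeta$, with $z^2=2a^2\ep$, obeys
$v_k''+(k^2-U)v_k=0$ in conformal time, where $U=z''/z\equiv a^2u$. Its adiabatic
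expansion~\cite{BD} is
\be
|v_k|^2=\frac1{2k}\left[1+\frac{U}{2k^2}+\frac{3U^2-U''}{8k^4}+\dots\right].
\ee
The residues of $\la v^2\ra$ and $\la(\nabla v)^2\ra$ are thus $4U$ and $3U^2-U''$. With $b=\eta/2$,
\begin{gather}
u=H^2\left[2-\ep+(3-\ep)b+b^2\right]+H\dot b,\qquad \hat D=\pa_t\frac u\ep,\label{u}\\
2\ep\,\hat G=3u^2-\cD(\dot u+2Hu),\qquad \ep(\hat K-\hat G)=\cD(\dot u-2bHu).\label{res}
\end{gather}
We use $\rho_s=\ep(K-G)+2\ep G$ and $p_s=\ep(K-G)+\frac23\ep G$, and remove $\dot b$ from the first
with Eq.~\eqref{u}. This gives
\be
\hat\rho_s=u^2-2(1+b)H\dot u-2(1-b^2)H^2u,\qquad
\hat p_s=u^2+\cD\left[\tfrac23(\dot u-Hu)-2bHu\right].
\label{rps}
\ee
Each of the two tensor polarizations has $z\propto a$. It contributes the same expressions with
$b=0$ and $u=R/6=(2-\ep)H^2$.

The pole of $J$ is an integral over the past and must be cancelled in the action. We add
\be
{\cal L}_{ct}=-\ell\,\cB,\qquad
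\cB=2\left(\frac R6\right)^2+\left(\frac R6-V_{\Phi\Phi}\right)^2
-2\left(\pa_\mu\Phi\,\pa^\mu\Phi\right)^2 .
\label{Lct}
\ee
At this order a counterterm supplies only a homogeneous energy density and pressure. These enter
Eqs.~\eqref{s1}--\eqref{s3} exactly as $\rho_t$ and $p_t$ do, so they are simply added to $\rho_t$
and $p_t$ in Eqs.~\eqref{theta}--\eqref{main}. (No conservation law for $\rho_t$ was used above.) A
Lagrangian $\omega^2$, with $\omega=R/6-f(\Phi)$, has the stress tensor
$\omega^2g_{\mu\nu}-\frac23(R_{\mu\nu}-\nabla_\mu\nabla_\nu+g_{\mu\nu}\Box)\omega$. At $d=3$ this gives
\be
\rho_\omega=-\omega^2-2H\dot\omega+2(1-\ep)H^2\omega,\qquad
p_\omega=\omega^2+\tfrac23\cD(\dot\omega-H\omega).
\label{rpw}
\ee
The last term of $\cB$ has energy density $-6\dot\phi^4$ and pressure $-2\dot\phi^4$.

For $\omega=R/6$, Eq.~\eqref{rpw} coincides with the residue of one tensor polarization. The first
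term of $\cB$ therefore cancels all tensor poles. In the Appendix we prove two identities for the
scalar poles that remain once the other two terms are included. First, the residue of the pressure
equals $\cD\Delta J$, where $\Delta J$ is a local function of the background. We choose $J_0$ so that
$J-\ell\Delta J$ is finite at $t_i$, and it is then finite at all times. Second, the whole residue of
Eq.~\eqref{main} is then a total derivative $\pa_t\cZ$, with
\be
\cZ=\frac{3-\ep}{3H}\,\hat D+\left(3+b-2\ep+\frac{\ep^2}{3}\right)\frac u\ep
-H^2\left[10+6b-\frac43\ep-\frac23\ep b(1-b)\right]-\frac{\hat G}{6H^2}.
\label{Z}
\ee
This is a function of $H$ and finitely many of its derivatives. It defines a local scalar on the
slices through $H\to\Theta/d$ and $\pa_t\to n^\mu\pa_\mu$. The replacement
\be
\sqrt\gamma\ \to\ \sqrt\gamma\,(1-d\,\ell\cZ)
\label{volct}
\ee
in the definition of $a_{eff}$ adds $-\ell\,\pa_t\cZ$ to $\delta H$. Hence, with the
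counterterms~\eqref{Lct} and~\eqref{volct}, $H_{eff}$ is finite at one loop for every potential.
That an observable of this kind needs a counterterm of its own was pointed out in
Refs.~\cite{MTW,Frob}.

The scale $\mu$ enters only through $\ell$. Let $\rho_\cB$ and $p_\cB$ be the energy density and
pressure of the Lagrangian $\cB$, and let $\cD J_\cB=p_\cB$. Then, at fixed finite couplings,
\be
\mu\frac{\pa\,\delta H}{\pa\mu}=\frac{\beta}{32\pi^2},\qquad
\beta=\frac{1}{2\ep}\left[\frac{\rho_\cB}{H}+(3-\ep)J_\cB\right]+\pa_t\cZ ,
\label{beta}
\ee
to all orders in slow roll. Equivalently, $\beta$ is the residue of Eq.~\eqref{main} before any
subtraction. For constant $\ep<1/2$, for example, Eqs.~\eqref{res} and~\eqref{rps} give
$\hat\rho=9\ep(2-\ep)H^4$, $\hat p=(\frac43\ep-1)\hat\rho$, $\hat K-\hat G=-6(1-\ep)(2-\ep)H^4$ and
$\hat G=\frac32(2-\ep)(3-2\ep)H^4$. Dropping the decaying mode, $\hat J=\hat p/[3(1-\ep)H]$, and
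\be
\beta=-\frac{(2-\ep)(3-\ep)(1-2\ep)(4-3\ep)}{2(1-\ep)}\,H^3 .
\ee

The counterterm can be tested against covariant calculations~\cite{tHV,CD,BKK}. A flat cosmology
cannot detect the pole of $W=R_{\mu\nu}R^{\mu\nu}-R^2/3$, which is a combination of the squared Weyl
tensor and the Euler density. In units of $1/[16\pi^2(3-d)]$, the on-shell divergence should
therefore be $\cB/2+\lambda W$ for a single number $\lambda$, up to the Euler density. For $V=0$ this
equals $(-\frac{23}{24}+\frac23\lambda)R^2$, and 't~Hooft and Veltman~\cite{tHV} found
$\frac{203}{40}R^2$. For constant $V$ and $\Phi$ it equals $(\frac23-\frac43\lambda)V^2$. The
Christensen--Duff value~\cite{CD} for gravity plus one scalar is $(-\frac{58}{5}+\frac15)V^2$. Both
comparisons give $\lambda=181/20$.

\section{Comoving observers}
\label{sec:com}

We begin with the tensor part of Eq.~\eqref{main}, which seems to carry a factor $1/\ep$. The
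graviton equation gives $\cD\rho_t=-d\,Hp_t$, and the stress tensor of the $R^2$ counterterm is
conserved as well. It follows that
\be
\cD\left(d\,J_t+\rho_t/H\right)=\ep\rho_t ,
\ee
so that the explicit $1/\ep$ is compensated. Let $\Omega=\rho_t/3H^2$ be the renormalized fraction of
the energy in gravitons. At $d=3$, Eqs.~\eqref{nu} and~\eqref{main} reduce to
\be
\frac{\delta H_t}{H}=\frac\Omega2+\left(1-\frac\ep3\right)\nu_t,\qquad
\frac{{\rm d}\nu_t}{{\rm d}\ln a}+Q\,\nu_t=\frac32\,\Omega,\qquad Q=3+\eta-\ep .
\label{tensor}
\ee
Suppose that $\ep\le3$, $|\Omega|\le\Omega_*$ and $Q\ge Q_*>0$. The second equation shows that $\nu_t$
cannot leave the interval $|\nu_t|\le3\Omega_*/2Q_*$. If it starts there, then
\be
\left|\frac{\delta H_t}{H}\right|\le\frac12\left(1+\frac3{Q_*}\right)\Omega_*
\label{bound1}
\ee
however small $\ep$ is. Equality is approached for constant $Q$ and $\Omega$ as $\ep\to0$. For an
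arbitrary history we write the same equation as $\cD(\ep H\nu_t)=\frac32\ep H^2\Omega$. Integrating it
shows that
\be
|\nu_t(t)|\le\frac{1}{2\ep(t)H(t)}\,\sup_{t'\le t}|\ep H\Omega|
\label{bound2}
\ee
holds at all times if it holds initially. Thus the only possible enhancement is the ratio of an
earlier value of $\ep H$ to the present one.

To evaluate these expressions in slow roll, note that at leading order $\sqrt{2\ep}\,\zeta$ and each
normalized tensor polarization behave as a massless field $\chi$ in de Sitter space. In the
Bunch--Davies state $\la\chi\dot\chi\ra=H^3/8\pi^2$~\cite{stoch}, and $\la\dot\chi^2\ra$ and
$a^{-2}\la(\nabla\chi)^2\ra$ are constant. Energy conservation then requires
$a^{-2}\la(\nabla\chi)^2\ra=-3\la\dot\chi^2\ra$, and the field equation gives
$\la\dot\chi^2\ra-a^{-2}\la(\nabla\chi)^2\ra=3H\la\chi\dot\chi\ra$. Hence
\be
K=\frac38H^2\cP,\qquad G=-\frac98H^2\cP,\qquad D=\frac12H\cP,\qquad \cP\equiv\frac{H^2}{8\pi^2\ep},
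\label{dS}
\ee
and the two polarizations carry the energy density $-3H^4/16\pi^2$. In de Sitter space the $R^2$
counterterm adds $2\ell\,(R/6)^2(d-3)/(d+1)\to-H^4/16\pi^2$. Equation~\eqref{tensor} then gives
$\nu_t\simeq\Omega/2$ and
\be
\frac{\delta H_t}{H}\simeq\Omega=-\frac{H^2}{12\pi^2M_{Pl}^2}.
\label{Om}
\ee
The coefficient depends on the scheme, since a finite change of the potential proportional to $V^2$
has an effect of the same order. The absence of a factor $1/\ep$ does not.

This contradicts Eq.~\eqref{old}, and the cause can be found within the equations of Ref.~\cite{MV}.
That paper works on flat slices, with a tensor variable equal to $2h_{ij}$. Put
$X=4\la h_{ij}\dot h_{ij}\ra$, and let $\varphi$ be the mean second order inflaton fluctuation. In the
long wavelength limit its energy constraint, inflaton equation and expansion rate are
\begin{gather}
\frac{\dot\phi^2}{H}\,\pa_t\frac{H\varphi}{\dot\phi}=-\frac{HX}{4}-2Vs\equiv F,\qquad
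\frac{H}{\dot\phi}\,\cD\left[\frac{\dot\phi^2}{H^2}\,\pa_t\frac{H\varphi}{\dot\phi}\right]
=\frac{\dot\phi X}{8}+\dot\phi\,\dot s-2V_\phi s+\frac{\dot\phi F}{2H},\label{MV1}\\
H_{eff}^2=H^2\left[1-\frac2H\,\pa_t\frac{H\varphi}{\dot\phi}-\frac{X}{12H}\right].\label{MV2}
\end{gather}
We have written the linear operator in the inflaton equation in factorized form. The quantity $s$,
there called $\la s_t\ra$, is taken from the momentum constraint by inverting $\nabla^2$, with the
result $s=-7X/64H$. But an average has zero total momentum, where the momentum constraint reads $0=0$
and does not determine $s$. Instead $s$ is fixed by the pair~\eqref{MV1}. Substituting the first
equation in the second, and using $V_\phi=-H\dot\phi\,(3+\eta/2-\ep)$, gives
\be
\cD\left(Hs+\frac{X}{24}\right)=0 .
\ee
Up to a decaying mode, therefore, $s=-X/24H$. Then $F=-\ep HX/12$ and
$\pa_t(H\varphi/\dot\phi)=-X/24$, and Eq.~\eqref{MV2} gives $H_{eff}=H$ exactly. The value $-7/64$
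violates the inflaton equation. It leaves $F\simeq13HX/32$, which is the source of both terms in
Eq.~\eqref{old}.

The same value of $s$ underlies the ultra-slow-roll correction $-13H^2/(8\pi^2\ep)$ to $H_{eff}^2/H^2$ in
Ref.~\cite{CM}. Consider a slow-roll phase followed, from $a=a_1$, by a phase with $\eta=-6$. Gravitons
feel only $a(t)$, so $\Omega$ keeps the value~\eqref{Om} as long as $\ep$ and its derivatives with
respect to $\ln a$ are small. Solving Eq.~\eqref{tensor} with $Q=-3$ and $\nu_t(a_1)=\Omega/2$, we find
\be
\frac{\delta H_t}{H}\simeq\Omega\left(\frac{a}{a_1}\right)^3=\Omega\sqrt{\frac{\ep_1}{\ep}} .
\label{usr}
\ee
This is smaller than $H^2/\ep$ by a factor of order $\sqrt{\ep_1\ep}$. For other transitions
Eq.~\eqref{bound2} applies. The suppression of the power spectrum inferred in Ref.~\cite{CM} therefore
does not follow.

We turn to the scalar modes. In slow roll Eq.~\eqref{dS} gives $p_s\simeq-\rho_s$ and
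$J_s\simeq p_s/3H$, so the two terms in the square bracket of Eq.~\eqref{main} cancel at leading order.
The same cancellation occurs for the action counterterm. The last term of Eq.~\eqref{main} and the
volume counterterm are derivatives of slowly varying quantities. The term in $K-G$ remains, and the
total correction is
\be
\frac{\delta H}{H}=\frac32\,\cP\left[1-(2\ep+\eta)\ln\frac\mu H+O(\ep,\eta)\right].
\label{SR}
\ee
The logarithm follows from Eq.~\eqref{beta} with $\cZ\simeq6H^2/\ep$. Logarithms multiplied by higher
powers of the slow-roll parameters are omitted. The leading term is independent of $\mu$. It comes from
modes with $k\gtrsim aH$, and so does not conflict with the long wavelength results of
Ref.~\cite{scalarLW}. It also agrees with the stochastic growth rate $2H/(1+\sqrt{1-6\cP})$ of the mean
volume per spatial dimension~\cite{volume}. We regard this agreement as a check: Eq.~\eqref{main}
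derives that leading term from the Einstein equations and contains all its one-loop corrections.

For $V=m^2\phi^2/2$ we have $\ep\simeq m^2/3H^2$, and at leading order
\be
H_{eff}^2=H^2\left[1+\frac{9}{8\pi^2}\frac{H^4}{m^2M_{Pl}^2}\right],\qquad
w_{eff}=-1+\frac23\,\ep\left[1+\frac{27}{16\pi^2}\frac{H^4}{m^2M_{Pl}^2}\right].
\label{massC}
\ee
Comoving observers see a faster expansion and an equation of state further from de Sitter. Both signs
are opposite to those of Ref.~\cite{MV}.

Equation~\eqref{main} also gives the scalar contribution in ultra-slow roll, which Ref.~\cite{CM} left
open and expected to vanish. For the growing super-Hubble modes $G$ is negligible, $K\propto a^6$, and
$\rho_s=p_s=\ep K$ is constant. Apart from the term in $J_0$, they give
$\delta H\simeq2K/H=18H\la\zeta^2\ra$, where the variance is that of these modes.

The same solution yields the local Hubble rate ${\cal H}$ of Refs.~\cite{Frob,Lima}. This is $\Theta/d$
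at fixed inflaton and fixed harmonic spatial coordinates. At first order the condition $\Box x^i=0$
reads $\delta N+(d-2)\zeta+\dot\psi+(d-2)H\psi=0$, which follows from Eq.~\eqref{lin}. Our coordinates
are thus harmonic to the order required, and we take them as the reference coordinates. Removing the
volume weight gives $\la\Theta\ra_0=\la\Theta\ra+d\la\zeta\Sigma\ra$, with $\la\zeta\Sigma\ra=\ep D+G/H$.
Hence, on any background,
\be
\la{\cal H}\ra_0=H-\frac{J}{d-1}+\frac{d+2}{2d}\frac GH+\ep D .
\label{local}
\ee
Once Eq.~\eqref{Lct} is included the pole of this expression is local, and a local counterterm for
${\cal H}$ removes it. References~\cite{Frob,Lima} use different counterterms, so we do not compare
renormalized coefficients.

\section{Free-falling observers}
\label{sec:geo}

The clock is now the proper time $\tau=t+T(t,{\bf x})$ of a geodesic congruence, with $t$ still the
inflaton time. The condition $\pa_\mu\tau\,\pa^\mu\tau=-1$ gives
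$Nn^\mu\pa_\mu T=N-1+\frac12(\nabla T)^2/a^2$ to second order. In particular $\dot T=\dot\zeta/H$ at
first order. With $G_T=a^{-2}\la(\nabla T)^2\ra$, Eq.~\eqref{comm} gives
\be
\pa_t\la T\ra=\nu+\tfrac12G_T+\la T\,(d\,\dot\zeta-\Sigma)\ra .
\label{T}
\ee
Up to third order terms, the surface $\tau=t$ lies at proper normal distance $-T$ from the comoving
slice labelled by $t$. In Gaussian normal coordinates its volume element is therefore
\[
\sqrt\gamma\left[1-\Theta T+\tfrac12(d^2H^2+d\,\dot H)T^2-\tfrac12a^{-2}(\nabla T)^2\right].
\]
Averaging, we obtain the one-loop relation
\be
\ln\frac{a_{eff}^{\rm free}}{a_{eff}^{\rm com}}
=-H\la T\ra+\frac{d-\ep}{2}H^2\la T^2\ra+\frac{\la\Sigma T\ra}{d}-\frac{G_T}{2d}.
\label{geo}
\ee
Together with Eqs.~\eqref{nu}, \eqref{main} and~\eqref{T}, it determines $H_{eff}$ for these observers
for any potential.

The congruence is specified at $t_i$. We take $\la T\ra=0$ there, and $T_k=0$ for $k\ll a_iH_i$. For
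large $k$ we take the oscillating solution of $\dot T_k=\dot\zeta_k/H$, without an additive constant.
Repeated integration by parts expands this solution in powers of $1/k$ with local coefficients, so
every quadratic moment in Eqs.~\eqref{T} and~\eqref{geo} has a local pole. The pole of $\nu$ is local
by Sec.~\ref{sec:ren}. A local rescaling of ${\rm d}\tau$ therefore makes Eq.~\eqref{T} finite, and a
local factor in the volume element does the same for Eq.~\eqref{geo}. We shall not need their explicit
form.

Tensor modes do not contribute to $T$ at first order. Their effect follows from
Eqs.~\eqref{tensor}, \eqref{T} and~\eqref{geo}:
\be
\frac{\delta H_t^{\rm free}}{H}=\frac\Omega2-\frac\ep3\,\nu_t+\ep H\int_{t_i}^t{\rm d}t'\,\nu_t .
\ee
Again there is no factor $1/\ep$. The integral is the accumulated lag between the two clocks. For the
massive inflaton, Eq.~\eqref{Om} gives
$\delta H_t^{\rm free}/H\simeq-(2H^2+H_i^3/H)/(72\pi^2M_{Pl}^2)$.

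The right-hand side of Eq.~\eqref{T} and $\pa_t\la T^2\ra=2\la T\dot\zeta\ra/H$ receive no contribution
from frozen modes. At leading order in slow roll we can therefore put $T=\zeta/H$ in them.
Equations~\eqref{nu} and~\eqref{dS} give $\nu\simeq\frac{15}{16}\cP$, and so
\be
\pa_t\la T\ra\simeq\left(\frac{15}{16}-\frac9{16}+\frac32+\frac98\right)\cP=3\cP,\qquad
\pa_t\la T^2\ra\simeq\frac{\cP}{H}.
\ee
The last two terms of Eq.~\eqref{geo} and the initial value of $\la T^2\ra$ do not accumulate, and are
subleading at fixed $H/H_i<1$. Using Eq.~\eqref{SR},
\be
\ln\frac{a_{eff}^{\rm free}}{a}\simeq\frac32\int_{t_i}^t{\rm d}t'\,H(t')\,\cP(t')
\left[1-\frac{H(t)}{H(t')}\right]^2 .
\ee
This too agrees with stochastic inflation~\cite{stoch}, in which a delay acquired at $t'$ changes the
number of e-folds at time $t$ in proportion to $H(t')-H(t)$. For the massive inflaton,
\begin{align}
H_{eff}^2&=H^2\left[1+\frac{9}{80\pi^2}\,\frac{4H_i^5-5H_i^4H+H^5}{m^2M_{Pl}^2H}\right],\label{massG}\\
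w_{eff}&=-1+\frac23\,\ep\left[1-\frac{9}{160\pi^2}\,\frac{8H_i^5-5H_i^4H-3H^5}{m^2M_{Pl}^2H}\right].
\end{align}
Both polynomials are positive for $H<H_i$. Free-falling observers see a faster expansion and an
equation of state closer to de Sitter. Unlike the correction in Eq.~\eqref{old}, this one builds up
during inflation.

\section{Range of validity}

A one-loop result can be trusted only if the corrections to the expansion rate and to the lapse are
small. For comoving observers in slow roll both conditions amount to $\cP\ll1$. By Eqs.~\eqref{Om}
and~\eqref{SR}, the tensor correction is smaller than the scalar one by a factor of order $\ep$. For the
massive inflaton with $M_{Pl}=10^5m$, the scalar correction to $\delta H/H$ reaches one at
$H\simeq650\,m$, where $|\Omega|$ is about $4\times10^{-7}$. There is thus no regime of this model in
which the tensor backreaction on comoving observers is large while perturbation theory holds.

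For free-falling observers Eq.~\eqref{massG} imposes a stronger condition. The correction stays small
until $H\sim m$ only if $H_i$ is below about $200\,m$. These conditions are necessary ones, since we have
not estimated the two-loop terms. The inflaton also ceases to be a clock where $\dot\phi=0$, so the
formulas do not extend through reheating.

\section{Discussion}

We have obtained the one-loop backreaction on the averaged expansion rate of single-field inflation for
any potential, with tensor and scalar modes of all wavelengths. For comoving observers it is given by
Eq.~\eqref{main}, made finite by Eqs.~\eqref{Lct} and~\eqref{volct}, and its scale dependence is
Eq.~\eqref{beta}. Equations~\eqref{local} and~\eqref{geo} give the local Hubble rate and the result for
free-falling observers with the same generality. The counterterm in the action agrees with covariant
calculations, and the leading slow-roll limits agree with stochastic inflation.

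Gravitons act on the averaged geometry only through their energy density and pressure. Their effect on
comoving observers obeys the bounds~\eqref{bound1} and~\eqref{bound2}, and the $1/\ep$ enhancement of
Refs.~\cite{MV,CM} is an artifact of using the momentum constraint at zero momentum. A correction of
that size does exist, but it is produced by scalar modes and increases the expansion rate.

As in any effective theory of gravity, the finite parts of the counterterms are free parameters. They
affect the slow-roll corrections to Eqs.~\eqref{massC} and~\eqref{massG}, but not the leading terms. Our
results say nothing about the two-loop screening proposed in Ref.~\cite{TW}.
Equations~\eqref{ex1}--\eqref{ex3} are not restricted to second order, and may be a convenient starting
point for that problem.

\appendix*
\section{The volume counterterm}

Here $d=3$, $\dot\ep=2bH\ep$ and $Q=3+2b-\ep$. The standard form of the Mukhanov--Sasaki potential is
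$u=R/6-V_{\phi\phi}+\cD(\dot\phi^2/H)$. With $\omega=R/6-V_{\phi\phi}$, this and Eq.~\eqref{u} give
\be
\omega=u-Y,\qquad Y=2\ep QH^2,\qquad u=\tfrac14H^2\left[Q^2-(1-\ep)^2\right]+H\dot b .
\ee
The first identity that we need is
\be
u^2-\omega^2+2\dot\phi^4=\cD j,\qquad j=\ep H^3\left(Q^2-1-2\ep+\tfrac13\ep^2\right).
\ee
Indeed, using $\dot Q=2\dot b-\dot\ep$ and $\dot\ep=\ep H(Q-3+\ep)$, both sides equal
\[
\ep H^4\left[4Q\dot b/H+Q^3-4\ep Q^2-(1-\ep)^2Q+8\ep\right].
\]
By Eqs.~\eqref{rps} and~\eqref{rpw}, the remaining residue of the pressure is therefore
$\hat p_s-p_\omega+2\dot\phi^4=\cD\Delta J$, with
\be
\Delta J=j+\tfrac23(\dot Y-HY)-2bHu .
\ee
The remaining residue of the energy density, $\Delta\rho=\hat\rho_s-\rho_\omega+6\dot\phi^4$, is
\be
\Delta\rho=2u^2-2uY+Y^2-2bH\dot u-2H\dot Y-2(2-\ep-b^2)H^2u+2(1-\ep)H^2Y+24\ep^2H^4 .
\ee
We substitute $\dot u=\ep\hat D+2bHu$, and use Eq.~\eqref{u} for one factor of $u$ in $u^2$. The first
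term of Eq.~\eqref{main} then has the residue
\be
\frac{\Delta\rho}{2\ep H}+\frac{3-\ep}{2\ep}\Delta J
=-b\hat D+(\dot b-2\ep QH)\frac u\ep-\frac{\dot Y}{3}+H^3E,
\label{A1}
\ee
where
\[
E=2\ep Q^2-\tfrac43\ep Q+12\ep+\tfrac12(3-\ep)\left(Q^2-1-2\ep+\tfrac13\ep^2\right).
\]
Since $\hat K-\hat G=\pa_t\hat D+(3+2b)H\hat D$, the second term has the residue
\be
\frac{3-\ep}{3H}(\hat K-\hat G)=\pa_t\left(\frac{3-\ep}{3H}\hat D\right)
+\left(3+2b-2\ep+\frac{\ep^2}{3}\right)\hat D .
\label{A2}
\ee
We add the two and integrate the terms in $\hat D=\pa_t(u/\ep)$ by parts. The sum is
\be
\pa_t\left[\frac{3-\ep}{3H}\hat D+\left(3+b-2\ep+\frac{\ep^2}{3}\right)\frac u\ep-\frac Y3\right]
+H^3E-\left(6-2\ep+\tfrac43\ep b\right)Hu .
\ee
The last two terms together equal $\pa_t(H^2r)$, where
\be
r=-10+\tfrac{10}{3}\ep-\tfrac23\ep^2-(6-2\ep)b-\tfrac23\ep b^2 .
\ee
To check this, expand both expressions. Each equals $H^3$ times
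\[
-\left(6-2\ep+\tfrac43\ep b\right)\frac{\dot b}{H}-\tfrac43\ep b^3
+\left(4\ep+\tfrac43\ep^2\right)b^2+\left(\tfrac{56}{3}\ep-\tfrac{20}{3}\ep^2\right)b
+20\ep-\tfrac{20}{3}\ep^2+\tfrac43\ep^3 .
\]
The last term of Eq.~\eqref{main} contributes $-\pa_t(\hat G/6H^2)$. Finally
$H^2r-Y/3=-H^2[10+6b-\frac43\ep-\frac23\ep b(1-b)]$, so the total residue is $\pa_t\cZ$ with $\cZ$ given
by Eq.~\eqref{Z}.

\end{document}
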